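\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newenvironment{proof}[1][Proof]{\par\noindent{\bf #1.} }{\hfill$\square$\par\medskip}

\title{Principal eigenvalue of fully nonlinear homogeneous operators:
a short proof by a constrained Perron method.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Birindelli and Demengel on the principal
eigenfunction and the Dirichlet problem for singular or degenerate homogeneous
elliptic operators. We apply Perron's method to $1$-Lipschitz subsolutions only,
and check that the Lipschitz constraint is inactive when the data are small. No
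comparison principle for semicontinuous solutions, H\"older estimate or iteration
is needed. The solutions are Lipschitz up to the boundary, and the drift need only
be bounded and continuous.
\end{abstract}

\section{Introduction}
In \cite{BD2,BD}, Birindelli and Demengel carried the definition of principal
eigenvalue of Berestycki, Nirenberg and Varadhan \cite{BNV} over to fully nonlinear
operators which are singular or degenerate in the same way as the $p$-Laplacian.
Given a bounded $\mathcal C^2$ domain $\Omega\subset\R^N$ and $\alpha>-1$, the paper
\cite{BD} studies the operators
$$G(x,u,\nabla u,D^2u)=F(x,\nabla u,D^2u)+b(x)\cdot\nabla u\,|\nabla u|^\alpha
+c(x)|u|^\alpha u$$
and the number
$$\bar\lambda=\sup\{\lambda\in\R:\ \exists\, v>0\ \mbox{in }\Omega,\
G(x,v,\nabla v,D^2v)+\lambda v^{1+\alpha}\le0\ \mbox{in the viscosity sense}\}.$$
Our purpose is to give a simpler proof of its two main results. The hypotheses
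below keep the labels they have in \cite{BD}. They express homogeneity, ellipticity
and continuity in $x$, and are recalled in the next section.

\begin{theorem}\label{main}
Let $F$ satisfy (H1), (H2) and (H4), and let $b$ and $c$ be bounded and continuous
in $\Omega$. Then $\bar\lambda$ is finite and the following statements hold.

\smallskip
\noindent{\bf (I)} If $\lambda<\bar\lambda$ and $f\le0$ is bounded and continuous in
$\Omega$, there is a viscosity solution $u\ge0$ of
$$\left\{\begin{array}{ll}
G(x,u,\nabla u,D^2u)+\lambda u^{1+\alpha}=f&\mbox{in }\Omega,\\
u=0&\mbox{on }\partial\Omega.
\end{array}\right.$$

\noindent{\bf (II)} There is a viscosity solution $\phi$, positive in $\Omega$, of
$$\left\{\begin{array}{ll}
G(x,\phi,\nabla\phi,D^2\phi)+\bar\lambda\phi^{1+\alpha}=0&\mbox{in }\Omega,\\
\phi=0&\mbox{on }\partial\Omega.
\end{array}\right.$$
Both $u$ and $\phi$ are Lipschitz continuous on $\overline\Omega$, hence
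$\gamma$-H\"older continuous for every $\gamma\in\,]0,1[$.
\end{theorem}

Three further hypotheses are used in \cite{BD}: a second continuity condition in
$x$ (H3), a H\"older or monotonicity condition on $b$ (H5) and, for the local
Lipschitz regularity, a H\"older condition in the gradient (H7). We need none of
them. Constant boundary data and the maximum principle for semicontinuous
subsolutions, which are also treated in \cite{BD}, are recovered in two final
remarks.

\bigskip
The proof in \cite{BD} starts from a comparison principle and from barriers built on
the distance function. It solves the problem with a nonpositive zero order
coefficient by Perron's method, proves a H\"older estimate, and reaches every
$\lambda<\bar\lambda$ by monotone iteration. A second estimate, which relies on the
first, gives the Lipschitz regularity. The later papers \cite{BD3,BD4} build on
this scheme, and the recent extension of Huynh, Khuu and Vo \cite{HKV} also goes
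through a comparison principle and Perron's method. For $\alpha=0$ other approaches
are available \cite{QS,A,Ma}; they rest on the regularity theory of uniformly
elliptic equations.

We put the regularity into the construction instead. The nonnegative $1$-Lipschitz
subsolutions which vanish outside $\Omega$ form a compact set, and we take one with
the largest integral. It is a supersolution as far as test functions of slope less
than $1$ can tell. If $\lambda<\bar\lambda$ and $f$ is small, this function is
small, and one doubling of variables with a quadratic modulus shows that it is
$\frac12$-Lipschitz. Then no other test function can touch it, so it is a solution.
Homogeneity removes the smallness of $f$.

\bigskip
The idea of imposing a Lipschitz bound and then showing it to be inactive comes from
the Hilbert--Haar theory of variational problems, see \cite[Chapter 1]{Gi}. We
combine it with Ishii's form of Perron's method \cite{I} and with the concave moduli
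of Ishii and Lions \cite{IL}, which were used for these operators in \cite{BD2,BD}
and, for Lipschitz bounds up to the boundary, in \cite{BBLL}. The closest
construction we know is that of Berestycki, Capuzzo Dolcetta, Porretta and Rossi
\cite{BCPR}. They apply Perron's method directly to the equation containing
$\lambda$, without a constraint, and obtain a semicontinuous subsolution at the
eigenvalue. Existence without comparison is obtained by other means in
\cite{CKLS,Mo}. From \cite{BD} we keep the use of the quotient $u/v$ in the maximum
principle and the final normalization as $\lambda\uparrow\bar\lambda$. The only
result of viscosity theory that we use without proof is the theorem on sums, stated
as Lemma~\ref{sums}.

\bigskip
Section 2 contains the hypotheses and the definitions. In section 3 we prove an
inequality for doubled variables and Hopf's lemma. That inequality gives the maximum
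principle in section 4 and the Lipschitz estimate in section 5. Theorem~\ref{main} is
proved in section 6.

\section{Assumptions and definitions.}
Let $S$ be the space of symmetric $N\times N$ matrices. The function $F$ is continuous
on $\Omega\times(\R^N\setminus\{0\})\times S$ and satisfies the following conditions.

\begin{itemize}
\item[(H1)] $F(x,tp,\mu X)=|t|^\alpha\mu F(x,p,X)$ for $t\ne0$ and $\mu\ge0$.

\item[(H2)] There are constants $0<a\le A$ such that, whenever $Z\ge0$,
$$a|p|^\alpha\tr Z\le F(x,p,X+Z)-F(x,p,X)\le A|p|^\alpha\tr Z.$$

\item[(H4)] There is a continuous function $\omega$ with $\omega(0)=0$ such that, if
$\zeta>0$ and $X,Y\in S$ satisfy
\begin{equation}\label{XY}
X\ge-\zeta I,\quad Y\le\zeta I,\quad
X\xi\cdot\xi-Y\eta\cdot\eta\le4\zeta|\xi-\eta|^2\quad(\xi,\eta\in\R^N),
\end{equation}
then $F(x,\zeta(x-y),X)-F(y,\zeta(x-y),Y)\le\omega(\zeta|x-y|^2)$ for $x\ne y$.
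\end{itemize}

We use (H4) only through the following consequence: there are $C_0\ge0$ and $\sigma>0$
such that (\ref{XY}) implies
\begin{equation}\label{H4}
F(x,e,X)-F(y,e,Y)\le C_0\,\zeta\,r^{1+\sigma},\qquad r=|x-y|>0,\quad e=\frac{x-y}{r}.
\end{equation}
To see this, multiply $\zeta$, $X$ and $Y$ by $1/(\zeta r^2)$, which preserves
(\ref{XY}), and apply (H4) and (H1). This gives (\ref{H4}) with $C_0=\omega(1)$ and
$\sigma=1+\alpha$.

For a $\mathcal C^2$ function $\varphi$ we write
$$H[\varphi]=F(x,\nabla\varphi,D^2\varphi)+b(x)\cdot\nabla\varphi\,|\nabla\varphi|^\alpha
\quad\mbox{where }\nabla\varphi\ne0,$$
and we set $H[\varphi]=0$ where $\nabla\varphi=0$. Thus
$H[t\varphi]=t^{1+\alpha}H[\varphi]$ for $t>0$.

\begin{definition}\label{def}
Let $g$ be continuous on $\Omega\times\R$. A bounded lower semicontinuous function
$v$ is a viscosity supersolution of $H[v]=g(x,v)$ if, for every $x_0\in\Omega$:
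\begin{itemize}
\item[(i)] if $v$ is constant near $x_0$, then $0\le g(x_0,v(x_0))$;
\item[(ii)] if $\varphi$ is $\mathcal C^2$, $\nabla\varphi(x_0)\ne0$ and $v-\varphi$
has a local minimum at $x_0$, then $H[\varphi](x_0)\le g(x_0,v(x_0))$.
\end{itemize}
Subsolutions are upper semicontinuous, and are defined with local maxima and the
reverse inequalities. A solution is both a subsolution and a supersolution.
\end{definition}

This is the notion of \cite{BD}, and it is the one meant in the definition of
$\bar\lambda$. The supersolution $v\equiv1$ shows that $\bar\lambda\ge-|c|_\infty$.

It is convenient to merge (i) and (ii), in the manner of \cite{IS,JLM}. Fix
$q>\max(2,\frac{\alpha+2}{\alpha+1})$. By a {\it test function at} $x_0$ we mean a
$\mathcal C^2$ function $\varphi$ such that either $\nabla\varphi(x_0)\ne0$, or
$\varphi=k+K|x-x_0|^q$ with $k,K\in\R$. By (H1) and (H2),
\begin{equation}\label{flat}
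\big|H[K|\cdot-z|^q](x)\big|\le C_K|x-z|^{q(1+\alpha)-2-\alpha}
\qquad(x,z\in\Omega),
\end{equation}
and the exponent is positive. Hence a test function $\varphi$ at $x_0$ is a test
function at all nearby points, and $H[\varphi]$ is continuous near $x_0$. Moreover,
any contact at $x_0$ can be made strict by adding $\pm|x-x_0|^q$ to $\varphi$, which
does not change $\nabla\varphi(x_0)$ or $H[\varphi](x_0)$.

\begin{lemma}\label{test}
A bounded lower semicontinuous function $v$ is a supersolution if and only if
$H[\varphi](x_0)\le g(x_0,v(x_0))$ whenever $\varphi$ is a test function at
$x_0\in\Omega$ and $v-\varphi$ has a local minimum there. The symmetric statement
holds for subsolutions.
\end{lemma}

\begin{proof}
The condition is sufficient, since constants are test functions. For the converse we
move the centre of the test function, as in \cite{BD1,BD}. Let $v$ be a supersolution
and let $v-K|x-x_0|^q$ have a local minimum at $x_0$. We must show that
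$g(x_0,v(x_0))\ge0$.

For $M>|K|$, the point $x_0$ is the only minimum point of $v+M|x-x_0|^q$ on a small
closed ball around $x_0$. Let $x_z$ minimize $v+M|x-z|^q$ on that ball. From
$$v(x_z)+M|x_z-z|^q\le v(x_0)+M|x_0-z|^q$$
and lower semicontinuity, $x_z\to x_0$ and $v(x_z)\to v(x_0)$ as $z\to x_0$. If
$x_z\ne z$ along some sequence $z\to x_0$, we apply (ii) to $-M|x-z|^q$ at $x_z$ and
conclude by (\ref{flat}). Otherwise $v(z)-v(x)\le M|x-z|^q$ for all $x$ and $z$ near
$x_0$. Since $q>1$, $v$ is then constant near $x_0$, and (i) applies.
\end{proof}

\begin{corollary}\label{stab}
Let $u_n$ be continuous subsolutions of $H[u_n]=g_n(x,u_n)$. If $u_n\to u$ uniformly
and $g_n\to g$ locally uniformly, then $u$ is a subsolution of $H[u]=g(x,u)$. The same
holds for supersolutions.
\end{corollary}

\begin{proof}
Let $\varphi$ be a test function at $x_0$ such that $u-\varphi$ has a strict local
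maximum there. Then $u_n-\varphi$ has a local maximum at some $x_n\to x_0$, and we
pass to the limit in $H[\varphi](x_n)\ge g_n(x_n,u_n(x_n))$.
\end{proof}

\begin{remark}\label{balls}\rm
Let $d(x)$ be the distance from $x$ to $\R^N\setminus\Omega$. As $\Omega$ is bounded
and $\mathcal C^2$, there is $\rho_0>0$ such that for every $x\in\Omega$:
\begin{enumerate}
\item some ball $B(z,\rho_0)$ disjoint from $\Omega$ satisfies $|x-z|=\rho_0+d(x)$;
\item if $d(x)\le\rho_0$, some ball $B(z,\rho_0)\subset\Omega$ satisfies
$|x-z|=\rho_0-d(x)$.
\end{enumerate}
All our barriers are radial. The Hessian of $\psi(x)=\chi(|x-z|)$ has the eigenvalue
$\chi''$ once and the eigenvalue $\chi'/|x-z|$ with multiplicity $N-1$. Put
$\Gamma_\rho=A(N-1)/\rho+|b|_\infty$. Where $|x-z|\ge\rho$ and $\chi'\ne0$, (H2) gives
\begin{equation}\label{rad}
\begin{array}{ll}
H[\psi]\ge|\chi'|^\alpha\,(a\chi''-\Gamma_\rho|\chi'|)&\mbox{if }\chi''\ge0,\\[3pt]
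H[\psi]\le|\chi'|^\alpha\,(a\chi''+\Gamma_\rho|\chi'|)&\mbox{if }\chi''\le0.
\end{array}
\end{equation}
\end{remark}

\section{A doubling inequality and a boundary estimate.}
We first recall the theorem on sums \cite[Theorem 3.2]{CIL}. The notation
$(p,X)\in\bar J^{2,+}u(x)$ means that $(x,u(x),p,X)$ is a limit of
$(x_n,u(x_n),\nabla\varphi_n(x_n),D^2\varphi_n(x_n))$, where $\varphi_n$ is
$\mathcal C^2$ and $u-\varphi_n$ has a local maximum at $x_n$. The set $\bar J^{2,-}$
is defined in the same way with minima.

\begin{lemma}\label{sums}
Let $u$ be upper and $v$ lower semicontinuous in $\Omega$. Suppose that
$u(x)-v(y)-\Phi(x,y)$ has a local maximum at $(\bar x,\bar y)\in\Omega^2$, near which
$\Phi$ is $\mathcal C^2$, and let $\mathcal A=D^2\Phi(\bar x,\bar y)$. For every
$\ep>0$ there are $X,Y\in S$ such that
$$(\nabla_x\Phi(\bar x,\bar y),X)\in\bar J^{2,+}u(\bar x),\qquad
(-\nabla_y\Phi(\bar x,\bar y),Y)\in\bar J^{2,-}v(\bar y),$$
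$$-\Big(\frac1\ep+\|\mathcal A\|\Big)I\le
\begin{pmatrix}X&0\\0&-Y\end{pmatrix}\le\mathcal A+\ep\mathcal A^2.$$
\end{lemma}

The next inequality serves both for the maximum principle and for the Lipschitz
estimate. We write $s^-=\max(-s,0)$.

\begin{proposition}\label{double}
Let $u$ be a subsolution of $H[u]=g_1(x,u)$ and $v$ a supersolution of
$H[v]=g_2(x,v)$. Suppose that $u(x)-v(y)-h(|x-y|)$ has a local maximum at
$(\bar x,\bar y)\in\Omega^2$, where $r=|\bar x-\bar y|>0$, $h$ is $\mathcal C^2$ near
$r$ and $t=h'(r)>0$. If $\beta\ge\max(t/r,|h''(r)|)$, then
\begin{equation}\label{key}
g_1(\bar x,u(\bar x))-g_2(\bar y,v(\bar y))\le
t^\alpha\Big(6C_0\beta r^{1+\sigma}+t|b(\bar x)-b(\bar y)|-a\,h''(r)^-\Big).
\end{equation}
The viscosity inequalities are needed only for test functions with
$0<|\nabla\varphi|<2t$ at the point of contact.
\end{proposition}

\begin{proof}
Let $e=(\bar x-\bar y)/r$ and $B=h''(r)\,e\otimes e+\frac tr(I-e\otimes e)$, so that
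$\|B\|\le\beta$. We apply Lemma~\ref{sums} with $\Phi=h(|x-y|)$, for which
$\mathcal A=\left(\begin{smallmatrix}B&-B\\-B&B\end{smallmatrix}\right)$, and with
$\ep=1/(4\beta)$. We obtain $(te,X)\in\bar J^{2,+}u(\bar x)$ and
$(te,Y)\in\bar J^{2,-}v(\bar y)$ such that $X\ge-6\beta I$, $Y\le6\beta I$ and
\begin{equation}\label{quad}
X\xi\cdot\xi-Y\eta\cdot\eta\le\Big(B+\frac{B^2}{2\beta}\Big)(\xi-\eta)\cdot(\xi-\eta)
\le\frac{3\beta}2|\xi-\eta|^2.
\end{equation}
The choice $\xi=\eta$ gives $X\le Y$. If $h''(r)<0$, the choice $\xi=-\eta=e$ gives
$(X-Y)e\cdot e\le2h''(r)$. So in all cases $\tr(Y-X)\ge2h''(r)^-$.

Let $Z=(X+Y)/2\ge X$. By the parallelogram identity and (\ref{quad}),
\begin{align*}
Z\xi\cdot\xi-Y\eta\cdot\eta
&=\tfrac12\big[X\xi\cdot\xi-Y(2\eta-\xi)\cdot(2\eta-\xi)\big]
+Y(\xi-\eta)\cdot(\xi-\eta)\\
&\le9\beta|\xi-\eta|^2.
\end{align*}
Hence the pair $(Z,Y)$ satisfies (\ref{XY}) with $\zeta=6\beta$. Using (H2) and then
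(\ref{H4}),
$$F(\bar x,e,X)\le F(\bar x,e,Z)-a\,h''(r)^-
\le F(\bar y,e,Y)+6C_0\beta r^{1+\sigma}-a\,h''(r)^-.$$
Since $te\ne0$, the viscosity inequalities extend by continuity to the two limiting
jets:
\begin{align*}
g_1(\bar x,u(\bar x))&\le t^\alpha\big(F(\bar x,e,X)+t\,b(\bar x)\cdot e\big),\\
g_2(\bar y,v(\bar y))&\ge t^\alpha\big(F(\bar y,e,Y)+t\,b(\bar y)\cdot e\big).
\end{align*}
Subtracting gives (\ref{key}).
\end{proof}

Hopf's classical barrier gives the strong maximum principle and the boundary estimate
together.

\begin{proposition}\label{hopf}
Let $v\ge0$, $v\not\equiv0$, be a supersolution of $H[v]=Cv^{1+\alpha}$ with
$C\ge0$. Then $v\ge\nu d$ in $\Omega$ for some $\nu>0$.
\end{proposition}

\begin{proof}
Extend $v$ by $0$ on $\partial\Omega$; it remains lower semicontinuous. Suppose that
$B(z,R)\subset\Omega$, that $0<\rho<R$, and that $v\ge m>0$ on $\overline B(z,\rho)$.
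Take $k\ge1$ with $ak>\Gamma_\rho+C$ and let $\psi=m(e^{-k|x-z|}-e^{-kR})$. If
$v-\psi$ had a negative minimum on $\overline B(z,R)$, it would be attained where
$\rho<|x-z|<R$. At such a point $|\nabla\psi|\ge\psi>v$, so by (\ref{rad})
$$H[\psi]\ge(ak-\Gamma_\rho)|\nabla\psi|^{1+\alpha}>Cv^{1+\alpha},$$
which is impossible. Therefore
\begin{equation}\label{ball}
v(x)\ge\psi(x)\ge me^{-kR}(R-|x-z|)\quad\mbox{in }B(z,R).
\end{equation}

The set $\{v>0\}$ is open and nonempty. By (\ref{ball}), it contains $B(z,d(z))$
whenever it contains $z$. So it is also closed in $\Omega$, and it equals $\Omega$.
Now let $m>0$ be the minimum of $v$ on $\{d\ge\rho_0/2\}$. If $d(x)\le\rho_0$, we apply
(\ref{ball}) to the interior ball of Remark~\ref{balls}, with $R=\rho_0$ and
$\rho=\rho_0/2$, and get $v(x)\ge me^{-k\rho_0}d(x)$. Elsewhere $v\ge m$ and $d$ is
bounded.
\end{proof}

\section{Maximum principle below $\bar\lambda$.}
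When one of the two functions being compared is Lipschitz, the gradients produced by
the doubling of variables stay bounded (compare \cite[Section 5]{CIL}). This is why
continuity of $b$ is enough.

\begin{proposition}\label{ratio}
Let $\tau<\lambda$. Let $u$ be upper semicontinuous on $\overline\Omega$, with $u\le0$
on $\partial\Omega$, and let $v>0$ in $\Omega$. Suppose that, in the viscosity sense,
$$H[u]+(c+\tau)|u|^\alpha u\ge0,\qquad H[v]+(c+\lambda)v^{1+\alpha}\le0
\quad\mbox{in }\Omega.$$
If $\sup_\Omega u/v<\infty$ and one of $u$, $v$ is Lipschitz, then $u\le0$.
\end{proposition}

\begin{proof}
Suppose that $u$ is positive somewhere. Choose $\kappa>1$ such that
\begin{equation}\label{kappa}
|c+\tau|_\infty(\kappa^{1+\alpha}-1)<\lambda-\tau,
\end{equation}
and multiply $v$ by a positive constant so that $\sup_\Omega u/v=\kappa$. Set $v=0$ on
$\partial\Omega$. Then $M=\max_{\overline\Omega}(u-v)$ is positive.

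Let $(x_j,y_j)$ maximize $u(x)-v(y)-j|x-y|^q$ on $\overline\Omega^2$. Then
$u(x_j)-v(y_j)\ge M+j|x_j-y_j|^q$. So, along a subsequence, $x_j$ and $y_j$ tend to a
common limit $\bar x$, and semicontinuity forces
$$u(x_j)\to u(\bar x),\qquad v(y_j)\to v(\bar x),\qquad u(\bar x)-v(\bar x)=M.$$
In particular $\bar x\in\Omega$ and $0<v(\bar x)<u(\bar x)\le\kappa v(\bar x)$. We
claim that
\begin{equation}\label{o1}
-(c(x_j)+\tau)u(x_j)^{1+\alpha}+(c(y_j)+\lambda)v(y_j)^{1+\alpha}\le o(1).
\end{equation}
If $x_j=y_j$, both terms are nonpositive, by Lemma~\ref{test} with the test functions
$\pm j|x-x_j|^q$. If $r=|x_j-y_j|>0$, we use Proposition~\ref{double} with
$h(s)=js^q$ and $\beta=(q-1)t/r$. It bounds the left hand side by
$$t^{1+\alpha}\big(6C_0(q-1)r^\sigma+|b(x_j)-b(y_j)|\big).$$
This tends to $0$, because $t$ is the slope of a function touching $u$ and of one
touching $v$, and so is at most the Lipschitz constant of one of them.

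Letting $j\to\infty$ in (\ref{o1}), we find that at $\bar x$
$$(\lambda-\tau)v^{1+\alpha}\le(c+\tau)(u^{1+\alpha}-v^{1+\alpha})
\le|c+\tau|_\infty(\kappa^{1+\alpha}-1)v^{1+\alpha},$$
which contradicts (\ref{kappa}).
\end{proof}

\begin{corollary}\label{maxp}
Let $\tau<\bar\lambda$. If $u\ge0$ is Lipschitz on $\R^N$, vanishes outside $\Omega$
and is a subsolution of $H[u]+(c+\tau)u^{1+\alpha}=0$, then $u\equiv0$.
\end{corollary}

\begin{proof}
By the definition of $\bar\lambda$ there is a positive supersolution $v$ for some
$\lambda>\tau$. Proposition~\ref{hopf} gives $v\ge\nu d$, while
$u\le\operatorname{Lip}(u)\,d$. So Proposition~\ref{ratio} applies.
\end{proof}

\section{Lipschitz regularity.}
The point of the following estimate is that it uses the equation only for slopes
smaller than $1$, and returns the slope $\frac12$.

\begin{theorem}\label{lip}
There is $\delta>0$, depending only on $F$, $|b|_\infty$ and $\Omega$, with the
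following property. Let $u\in\mathcal C(\R^N)$ be constant outside $\Omega$, with
$\sup u-\inf u\le\delta$, and let $g\in\mathcal C(\Omega)$, with $|g|\le1$. Suppose
that $u$ satisfies the subsolution and supersolution inequalities for $H[u]=g$ for
all test functions with $0<|\nabla\varphi|<1$ at the point of contact. Then $u$ is
$\frac12$-Lipschitz on $\R^N$.
\end{theorem}

\begin{proof}
Write $\Gamma=\Gamma_{\rho_0}$ and fix $K\ge1$ so large that
\begin{equation}\label{K}
t^\alpha(2aK-6C_0-\Gamma)>2\quad\mbox{for all }t\in[\tfrac14,\tfrac12].
\end{equation}
Let
$$h(r)=\frac r2-Kr^2,\qquad r_0=\frac1{8K},\qquad\delta=h(r_0).$$
On $[0,r_0]$ we have $\frac14\le h'\le\frac12$ and $h''=-2K$. It suffices to prove that
$u(x)-u(y)\le h(|x-y|)$ for $|x-y|\le r_0$, since longer segments can be subdivided.

If this fails, $u(x)-u(y)-h(|x-y|)$ has a positive maximum on $\{|x-y|\le r_0\}$, at
some $(\bar x,\bar y)$. At least one of the two points is in $\Omega$, and
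$r=|\bar x-\bar y|$ lies in $]0,r_0[$ by the choice of $\delta$. Let $t=h'(r)$.

\smallskip
{\it Both points are in $\Omega$.} Proposition~\ref{double} applies with $\beta=1/r$,
and gives
$$-2\le g(\bar x)-g(\bar y)\le t^\alpha(6C_0+|b|_\infty-2aK).$$
This contradicts (\ref{K}).

\smallskip
{\it One point is outside $\Omega$.} Suppose that $\bar y\notin\Omega$. Since $h$ is
increasing and $u$ is constant outside $\Omega$, we have $r=d(\bar x)$. Let
$B(z,\rho_0)$ be the exterior ball of Remark~\ref{balls}, so that
$|\bar x-z|=\rho_0+r$. For $x$ near $\bar x$, take as $y$ the point of
$\partial B(z,\rho_0)$ nearest to $x$. Then $u(y)=u(\bar y)$, and we see that
$u-h(|\cdot-z|-\rho_0)$ has a local maximum at $\bar x$. By (\ref{rad}),
$$-1\le g(\bar x)\le t^\alpha(\Gamma-2aK),$$
which contradicts (\ref{K}). If instead $\bar x\notin\Omega$, the same argument, with
the exterior ball associated with $\bar y$, shows that $u+h(|\cdot-z|-\rho_0)$ has a
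local minimum at $\bar y$. Then $1\ge g(\bar y)\ge t^\alpha(2aK-\Gamma)$, again
contradicting (\ref{K}).
\end{proof}

\section{Existence results.}
We prove Theorem~\ref{main} in four steps. The first two give (I), the third shows
that $\bar\lambda$ is finite, and the last gives (II).

\subsection{The Dirichlet problem for $\lambda<\bar\lambda$.}
Let $\lambda<\bar\lambda$ and let $f\le0$ be bounded and continuous. For $\ep>0$ put
$$g_\ep(x,s)=\ep^{1+\alpha}f(x)-(c(x)+\lambda)|s|^\alpha s.$$
Let $\mathcal M_\ep$ be the set of $1$-Lipschitz functions $u\ge0$ on $\R^N$ which
vanish outside $\Omega$ and are subsolutions of $H[u]=g_\ep(x,u)$ in $\Omega$. This set
contains $0$, because $f\le0$. It is compact for uniform convergence, by Ascoli's
theorem and Corollary~\ref{stab}. Let $u_\ep$ maximize $\int_\Omega u$ over
$\mathcal M_\ep$.

\medskip
\noindent{\bf Step 1.} {\it The function $u_\ep$ satisfies the supersolution inequality
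for every test function with $|\nabla\varphi|<1$ at the point of contact.}

Suppose not. Then there is a test function $\varphi$ at some $x_0\in\Omega$, touching
$u_\ep$ strictly from below, with $|\nabla\varphi(x_0)|<1$ and
$H[\varphi](x_0)>g_\ep(x_0,\varphi(x_0))$. By continuity we can choose a small ball $B$
centred at $x_0$, with $\overline B\subset\Omega$, and then $\eta>0$, such that
$$|\nabla\varphi|\le1\ \mbox{ and }\ H[\varphi]>g_\ep(x,\varphi+\eta)\ \mbox{ in }B,
\qquad\varphi+\eta<u_\ep\ \mbox{ on }\partial B.$$
Let $w=\max(u_\ep,\varphi+\eta)$ in $B$ and $w=u_\ep$ elsewhere. This function is
locally $1$-Lipschitz on $\R^N$, hence $1$-Lipschitz.

It is also a subsolution. Indeed, let a test function $\psi$ touch $w$ from above at
$x\in\Omega$. If $w(x)=u_\ep(x)$, then $\psi$ touches $u_\ep$ from above, and the
required inequality holds. Otherwise $\psi$ touches $\varphi+\eta$ from above, and (H2)
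gives $H[\psi](x)\ge H[\varphi](x)>g_\ep(x,w(x))$.

Thus $w\in\mathcal M_\ep$. But $w\ge u_\ep$ and $w(x_0)>u_\ep(x_0)$, so $w$ has a
larger integral than $u_\ep$, a contradiction.

\medskip
\noindent{\bf Step 2.} {\it For $\ep$ small, $u_\ep$ is a solution.}

The functions $u_\ep$ are $1$-Lipschitz and vanish outside $\Omega$. By
Corollary~\ref{stab}, any of their uniform limits as $\ep\to0$ is a subsolution of
$H[u]+(c+\lambda)u^{1+\alpha}=0$, and by Corollary~\ref{maxp} it is zero. Hence
$u_\ep\to0$ uniformly.

Fix $\ep$ so small that $u_\ep\le\delta$ and $|g_\ep(x,u_\ep)|\le1$. By Step 1 and
Theorem~\ref{lip}, $u_\ep$ is $\frac12$-Lipschitz. Every test function touching $u_\ep$
therefore has slope at most $\frac12$ at the point of contact, so Step 1 says that
$u_\ep$ is a supersolution. By homogeneity, $u=u_\ep/\ep$ is the Lipschitz solution
required in (I).

\subsection{The eigenfunction.}
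By Proposition~\ref{hopf}, the solution just obtained is positive in $\Omega$ as soon
as $f\not\equiv0$.

\medskip
\noindent{\bf Step 3.} {\it The number $\bar\lambda$ is finite.}

We know that $\bar\lambda\ge-|c|_\infty$. Take $\lambda<\bar\lambda$ and a continuous
$f\le0$, $f\not\equiv0$, with compact support in $\Omega$. The corresponding solution
$u$ is positive, so $f\ge-Cu^{1+\alpha}$ for some $C$. Then $u$ is a subsolution of
$H[u]+(c+\lambda+C)u^{1+\alpha}=0$, and Corollary~\ref{maxp} yields
$\bar\lambda\le\lambda+C$.

\medskip
\noindent{\bf Step 4.} {\it There is a positive Lipschitz eigenfunction.}

Let $\lambda_n\uparrow\bar\lambda$ with $\lambda_n<\bar\lambda$. Let $u_n>0$ be the
solution for $\lambda_n$ and $f=-1$, and put $\mu_n=|u_n|_\infty^{-1-\alpha}$. Since
$\mu_nu_n^{1+\alpha}\le1$, the function $u_n$ is a supersolution of
$H[u]+(c+\lambda_n+\mu_n)u^{1+\alpha}=0$. The definition of $\bar\lambda$ gives
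$\mu_n\le\bar\lambda-\lambda_n$, so $\mu_n\to0$.

The functions $\phi_n=\theta u_n/|u_n|_\infty$ solve
$$H[\phi_n]=-\theta^{1+\alpha}\mu_n-(c+\lambda_n)\phi_n^{1+\alpha}.$$
Fix $\theta\in\,]0,\delta]$ so small that the right hand side is at most $1$ in
absolute value for all $n$. By Theorem~\ref{lip} the $\phi_n$ are
$\frac12$-Lipschitz, so a subsequence converges uniformly to a Lipschitz function
$\phi\ge0$ which vanishes outside $\Omega$ and has maximum $\theta$. By
Corollary~\ref{stab}, $\phi$ solves $H[\phi]+(c+\bar\lambda)\phi^{1+\alpha}=0$, and by
Proposition~\ref{hopf} it is positive in $\Omega$. The proof of Theorem~\ref{main} is
complete.\hfill$\square$

\begin{remark}\label{const}\rm
Statement (I) also holds with $u=c_0$ on $\partial\Omega$, for any constant $c_0>0$.
We require the elements of $\mathcal M_\ep$ to equal $\ep c_0$ outside $\Omega$. Steps
1 and 2 are unchanged, provided that $\mathcal M_\ep$ is nonempty for small $\ep$.

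For this it suffices that the Lipschitz function $w=c_0(2e^{-kd}-1)^+$ be a
subsolution of $H[w]+(c+\lambda)w^{1+\alpha}=0$, since then $\ep w\in\mathcal M_\ep$.
Take $k\ge1$ with $ak\ge\Gamma_{\rho_0}+|c+\lambda|_\infty$. Where $w=0$, test functions
touching from above have zero gradient, and the inequality is trivial. Where $w(x)>0$,
let $B(z,\rho_0)$ be the exterior ball associated with $x$. Then
$\psi=c_0(2e^{-k(|\cdot-z|-\rho_0)}-1)$ touches $w$ from below at $x$, and
$|\nabla\psi|\ge\psi$. So, by (H2) and (\ref{rad}), any $\varphi$ touching $w$ from
above at $x$ satisfies
$H[\varphi](x)\ge H[\psi](x)\ge|c+\lambda|_\infty w(x)^{1+\alpha}$.
\end{remark}

\begin{remark}\rm
Taking $c_0=1$ and $f=0$ in Remark~\ref{const} and using Proposition~\ref{hopf}, we
obtain for every $\lambda<\bar\lambda$ a Lipschitz solution $v$ which is positive on
$\overline\Omega$. Hence $\bar\lambda$ does not change if only such functions are
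allowed in its definition. With this $v$, Proposition~\ref{ratio} also gives the full
maximum principle of \cite{BD}, now without (H5): if $\tau<\bar\lambda$ and $u$ is a
subsolution of $H[u]+(c+\tau)|u|^\alpha u=0$, upper semicontinuous on
$\overline\Omega$ and nonpositive on $\partial\Omega$, then $u\le0$ in $\Omega$.
\end{remark}

\end{document}
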